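\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\cL{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A short proof of global well-posedness for DNLS]{A short proof of
global well-posedness for the Schr\"{o}dinger equation with derivative in
$H^{\frac12}(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the derivative nonlinear Schr\"odinger equation on the line. Its
global well-posedness in $H^{\frac12}(\R)$ for mass below $2\pi$ was proved by
Miao, Wu and Xu with the I-method, and later proofs go through Fredholm
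determinants. We give an elementary proof, which also bounds the solution
uniformly in time. It uses the mass and one further conserved quantity, defined
by a scalar Riccati equation. The coercivity of this quantity follows from the
triangle inequality on the two-dimensional sphere.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{DNLS}
\left\{\begin{aligned}
i\partial_tu+\partial_x^2u&=i\lambda\partial_x(|u|^2u),\quad x\in\R,\ t\in\R,\\
u(x,0)&=u_0(x)\in H^s(\R),
\end{aligned}\right.
\end{equation}
with a real parameter $\lambda$. The equation is a model for Alfv\'en waves in
a plasma \cite{MOMT,Mj}, and Kaup and Newell \cite{KN} showed that it is
completely integrable.

The local theory is due to Takaoka \cite{T99}, who proved well-posedness in
$H^s(\R)$ for $s\ge\frac12$. Below this exponent the solution map is not
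uniformly continuous on bounded sets \cite{BL,T01}.

The global theory was first developed under the mass condition \eqref{small}
below. Hayashi and Ozawa \cite{HO} treated data in $H^1(\R)$ and smoother data.
The regularity was lowered to $s>\frac{32}{33}$ by Takaoka \cite{T01}, and to
$s>\frac23$ and then $s>\frac12$ by Colliander, Keel, Staffilani, Takaoka and
Tao \cite{CKSTT1,CKSTT2}. Miao, Wu and Xu \cite{MWX} reached $s=\frac12$ by
means of a third modified energy and a resonant decomposition. Using their
estimates, Guo and Wu \cite{GW} doubled the admissible mass. Bahouri and
Perelman \cite{BP} removed the restriction on the mass by combining
integrability with profile decompositions. A priori bounds for $0<s<\frac12$
were obtained in \cite{KS,KNV,HKV} and extended to $s\ge\frac12$ in \cite{BLP}.
Well-posedness in $L^2(\R)$ was proved in \cite{HKNV}.

Our purpose is to give a short proof of the theorem of \cite{MWX}, in the
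following form.

\begin{thm}\label{main}
Problem \eqref{DNLS} is globally well-posed in $H^{\frac12}(\R)$ for data
satisfying
\begin{equation}\label{small}
\|u_0\|_{L^2}<\sqrt{\frac{2\pi}{|\lambda|}}.
\end{equation}
Moreover, with a constant $C$ depending only on $|\lambda|\|u_0\|_{L^2}^2$,
\begin{equation}\label{bound}
\sup_{t\in\R}\|u(t)\|_{H^{\frac12}}\le C\|u_0\|_{H^{\frac12}}.
\end{equation}
\end{thm}

\begin{remark}
For $\lambda=0$ the equation is linear and there is nothing to prove. Otherwise
we replace $u(x,t)$ by $\sqrt{|\lambda|/2}\,u(x\sgn\lambda,t)$. Thus we take
$\lambda=2$ from now on, and \eqref{small} reads
$$
M(u_0)<\pi,\quad\text{where}\quad M(u):=\int|u|^2\,dx.
$$
\end{remark}

The approach is to replace the linear smoothing operator of the I-method by a
nonlinear one. We associate with $u$ the decaying solution $v$ of
\begin{equation}\label{Ric}
v_x+v=u+i\bar uv^2 .
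\end{equation}
The quantity $B(u)=\re\int\bar u(u-v)\,dx$ is exactly conserved. We show that
\begin{equation}\label{equiv}
|B(u)|\sim\int\frac{\xi^2}{1+\xi^2}|\hat u(\xi)|^2\,d\xi
\quad\text{whenever } M(u)<\pi,
\end{equation}
with constants depending only on the mass. Since scaling preserves the mass,
\eqref{equiv} applies at every scale, and an integration over the scales gives
\eqref{bound}.

The difficulty in \eqref{equiv} is that the term $i\bar uv^2$ need not be small.
To control it, we regard $\arctan|v|^2$ as the latitude of a curve on the unit
sphere. This curve has length at most $M(u)<\pi$, and it joins two points of the
equator whose longitudes differ by $M(u)-2B(u)$. If $B(u)$ is small, the curve
must therefore stay near the equator. Quantitatively,
$\|v\|_{L^\infty}^4\lesssim|B(u)|$, and the rest of \eqref{equiv} follows from
the Cauchy--Schwarz and Young inequalities.

\begin{remark}
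The conserved quantity is known. Equation \eqref{Ric} is the Riccati form of the
Kaup--Newell spectral problem at one value of the spectral parameter, and
$\exp(i\int\bar uv\,dx)$ is the transmission coefficient. Up to normalization,
$B$ is the functional used by Killip, Ntekoume and Vi\c{s}an \cite{KNV} and by
Bahouri, Leslie and Perelman \cite{BLP}. Direct proofs of its conservation are
given in \cite{KS,TX}, and the derivation of conservation laws from Riccati
equations is classical \cite{WSK}. The idea of recovering Sobolev norms by
integrating over the scale comes from Killip, Vi\c{s}an and Zhang \cite{KVZ} and
Koch and Tataru \cite{KT}. Identity \eqref{theta} below is a case of the mass
identity for the B\"acklund transformation; see \cite{BP} and
\cite[Section 2]{BP2}. Klaus \cite{K} has recently used Riccati equations to
obtain coercive densities for the defocusing cubic equation. What appears to be
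new here is the argument on the sphere, together with the resulting estimate
\eqref{equiv} in the whole range $M(u)<\pi$.
\end{remark}

\begin{remark}
The shortest earlier route to Theorem \ref{main} that we know has three stages.
One proves that orbits are equicontinuous in $L^2$, deduces $H^s$ bounds for
$s<\frac12$ (both in \cite{KNV}), and then passes to $s=\frac12$ as in
\cite{BLP}. This requires trace ideals, Littlewood--Paley estimates for
operators, the series for the logarithm of a determinant, and a cancellation in
its quartic term. None of these is needed below. We quote only the local theory
and the existence of Schwartz solutions (Proposition \ref{local}). On the other
hand, the determinant method covers larger masses, which our argument does not.
\end{remark}

Section 2 contains the notation and two linear lemmas. In Section 3 we solve
\eqref{Ric} and prove that $B$ is conserved. The argument on the sphere is given
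in Section 4, and \eqref{equiv} is deduced in Section 5. Section 6 completes the
proof of the theorem.

\section{Notations and Preliminary Estimates}

We fix a number $m\in[0,\pi)$, which serves as an upper bound for the mass. The
notation $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $m$, and
$X\sim Y$ means $X\lesssim Y\lesssim X$. The Fourier transform is normalized to
be unitary.

The inverse of $\partial_x+1:H^1\to L^2$ is the operator
$$
Rf(x):=\int_{-\infty}^xe^{y-x}f(y)\,dy.
$$
Its kernel is nonnegative, and Young's inequality gives
\begin{equation}\label{Young}
\|Rf\|_{L^2}\le\|f\|_{L^2},\qquad
\|Rf\|_{L^\infty}\le\min\{\|f\|_{L^2},\|f\|_{L^\infty}\}.
\end{equation}
We denote the right-hand side of \eqref{equiv} by $Q(u)$. By Plancherel's
identity,
\begin{equation}\label{Q}
Q(f)=\|f-Rf\|_{L^2}^2=\|\partial_xRf\|_{L^2}^2\le M(f).
\end{equation}

\begin{lem}\label{Rabs}
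For $f\in L^2(\R)$ we have $\big\|R|f|\big\|_{L^\infty}^4\le16M(f)Q(f)$.
\end{lem}

\begin{proof}
Since $|f|\le|f-Rf|+|Rf|$, it follows from \eqref{Young} that
$$
\big\|R|f|\big\|_{L^\infty}\le\|f-Rf\|_{L^2}+\|Rf\|_{L^\infty}.
$$
Each term on the right is at most $(M(f)Q(f))^{\frac14}$. For the first this
follows from \eqref{Q}. For the second, apply
$\|g\|_{L^\infty}^2\le\|g\|_{L^2}\|g_x\|_{L^2}$ to $g=Rf$.
\end{proof}

\begin{lem}\label{iso}
If $c\in L^1(\R)\cap L^\infty(\R)$, then $\partial_x+1+c:H^1\to L^2$ is an
isomorphism.
\end{lem}

\begin{proof}
The operator equals $e^{-g}(\partial_x+1)e^{g}$ with
$g(x)=\int_{-\infty}^xc\,dy$, and multiplication by $e^{\pm g}$ is bounded on
$L^2$ and on $H^1$.
\end{proof}

\section{The Riccati equation and the conserved quantity}

\subsection{Solution of the Riccati equation}
Let $u$ be continuous, and let $v$ be a $C^1$ solution of \eqref{Ric} on an
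interval. Set
\begin{equation}\label{def-theta}
\theta:=\arctan|v|^2\in[0,\tfrac\pi2),\qquad w:=2v\cos\theta-e^{-i\theta}u.
\end{equation}
By \eqref{Ric}, we have
$(|v|^2)_x=2\re\big[(1+i|v|^2)\bar uv\big]-2|v|^2$. Since
$\theta_x=(|v|^2)_x\cos^2\theta$ and $(1+i|v|^2)\cos\theta=e^{i\theta}$, we get
\begin{equation}\label{theta}
\theta_x=2\cos\theta\,\re(e^{i\theta}\bar uv)-2|v|^2\cos^2\theta
=\tfrac12\big(|u|^2-|w|^2\big).
\end{equation}

\begin{lem}\label{exist}
Let $u\in H^1(\R)$ with $M(u)<\pi$. Then \eqref{Ric} has exactly one solution
$v\in H^1(\R)$. It satisfies
\begin{equation}\label{v}
v=R(u+i\bar uv^2),\qquad \|v\|_{L^\infty}^2\le\tan\frac{M(u)}2.
\end{equation}
The map $u\mapsto v$ is $C^1$ from $\{u\in H^1:M(u)<\pi\}$ to $H^1$, where $H^1$
is regarded as a real Banach space.
\end{lem}

\begin{proof}
Solve \eqref{Ric} for $x\ge-n$ with the initial condition $v_n(-n)=0$. As long
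as $v_n$ exists, \eqref{theta} gives
$\arctan|v_n|^2\le\frac12M(u)<\frac\pi2$. Hence $v_n$ exists on $[-n,\infty)$
and obeys the bound in \eqref{v}. By \eqref{Ric}, the derivatives of the $v_n$
are uniformly bounded as well. By the Arzel\`a--Ascoli theorem, a subsequence
converges locally uniformly to a solution $v$ on $\R$ with the same bound. Now
$f:=u+i\bar uv^2$ belongs to $L^2\cap L^\infty$, and $v-Rf$ is a bounded
solution of $z_x+z=0$ on $\R$. Thus $v=Rf\in H^1$.

The difference of two solutions $v,\tilde v\in H^1$ is annihilated by
$\partial_x+1-i\bar u(v+\tilde v)$, so it vanishes by Lemma \ref{iso}. Finally,
$(u,v)\mapsto v_x+v-u-i\bar uv^2$ is a smooth map from $H^1\times H^1$ to $L^2$.
Its derivative in $v$ is
\begin{equation}\label{L}
\cL:=\partial_x+1-2i\bar uv,
\end{equation}
which is invertible by Lemma \ref{iso}. The implicit function theorem and the
uniqueness of $v$ give the last assertion.
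\end{proof}

\begin{defn}
For $u\in H^1(\R)$ with $M(u)<\pi$, and $v$ as in Lemma \ref{exist}, we set
$$
B(u):=\re\int\bar u(u-v)\,dx.
$$
\end{defn}

\subsection{Conservation laws}
By a smooth solution we mean a solution of \eqref{DNLS} in $C^1(\R;H^3(\R))$.
We write the equation as
$$
u_t=J_x,\qquad J:=iu_x+2|u|^2u,
$$
and note that
\begin{equation}\label{J}
\bar uJ-u\bar J=i(|u|^2)_x.
\end{equation}
The mass of a smooth solution is constant, because
$(|u|^2)_t=\big(3|u|^4-2\im(\bar uu_x)\big)_x$.

\begin{prop}\label{conserved}
If $u$ is a smooth solution with $M(u_0)<\pi$, then $B(u(t))=B(u_0)$ for all
$t$.
\end{prop}

\begin{proof}
Lemma \ref{exist} gives $v\in C^1(\R;H^1)$, and $v_x(t)\in H^1$ by \eqref{Ric}.
We claim that
\begin{equation}\label{vt}
v_t=J+i\bar Jv^2-2|u|^2v-iv_x.
\end{equation}
Both sides belong to $H^1$, so it suffices to compare their images under the
injective operator \eqref{L}. Differentiating \eqref{Ric} in $t$ gives
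$\cL v_t=J_x+i\bar J_xv^2$. From \eqref{Ric} and its $x$-derivative we also get
\begin{align*}
\cL J&=J_x+J-2i\bar uJv,\\
\cL(i\bar Jv^2)&=i\bar J_xv^2+2iu\bar Jv-i\bar Jv^2,\\
\cL(-2|u|^2v)&=-2|u|^2u-2(|u|^2)_xv+2i|u|^2\bar uv^2,\\
\cL(-iv_x)&=-iu_x+\bar u_xv^2.
\end{align*}
Add these four lines and set aside $J_x+i\bar J_xv^2$. In what remains, the
coefficients of $1$ and $v^2$ vanish by the definition of $J$, and the
coefficient of $v$ vanishes by \eqref{J}. This proves \eqref{vt}.

Using \eqref{Ric}, \eqref{vt} and then \eqref{J}, we obtain
\begin{align*}
(\bar uv)_t&=(\bar Jv)_x-\bar J(u-v+i\bar uv^2)
+\bar u\big(J+i\bar Jv^2-2|u|^2v-iv_x\big)\\
&=(\bar Jv)_x+(\bar uJ-u\bar J)+(\bar J-2|u|^2\bar u)v-i\bar uv_x\\
&=\big(\bar Jv+i|u|^2-i\bar uv\big)_x.
\end{align*}
Therefore $\int\bar uv\,dx$ is constant in time, and so is $B(u)$.
\end{proof}

\section{An upper bound of $v$ in terms of $B(u)$}

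The following proposition is the main step of the proof.

\begin{prop}\label{sphere}
Let $u\in H^1(\R)$ with $M(u)<\pi$, and let $v$ be as in Lemma \ref{exist}. Then
$$
\|v\|_{L^\infty}^4\cos^2\frac{M(u)}2\le|B(u)|.
$$
\end{prop}

\begin{proof}
Write $M=M(u)$ and $\Phi=M-2B(u)$. Let $d$ be the geodesic distance on the unit
sphere of $\R^3$, and let
$$
p(\alpha,\beta):=(\cos\alpha\cos\beta,\ \cos\alpha\sin\beta,\ \sin\alpha)
$$
be the point of latitude $\alpha$ and longitude $\beta$. With $\theta$ and $w$
as in \eqref{def-theta}, consider the $C^1$ curve
$$
\gamma(x):=p(\theta(x),\phi(x)),\qquad
\phi(x):=\int_{-\infty}^x\big(2\re(\bar uv)-|u|^2\big)\,dy.
$$
Since $v\in H^1$, we have $\theta(\pm\infty)=0$. Hence $\gamma$ runs from
$p(0,0)$ to $p(0,\Phi)$.

The definition of $w$ gives $\phi_x\cos\theta=\re(\bar uw)$. Together with
\eqref{theta}, this yields
$$
|\gamma_x|^2=\theta_x^2+\phi_x^2\cos^2\theta
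\le\tfrac14\big(|u|^2-|w|^2\big)^2+|u|^2|w|^2
=\tfrac14\big(|u|^2+|w|^2\big)^2 .
$$
By \eqref{theta} again, $|\gamma_x|\le|u|^2-\theta_x$. So the length of $\gamma$
is at most $M$.

Now fix $x$, and write $\theta=\theta(x)$, $\phi=\phi(x)$. The map
$p(\alpha,\beta)\mapsto p(-\alpha,\beta-\Phi)$ is an isometry of the sphere. It
sends $p(0,\Phi)$ to $p(0,0)$, and it sends $P:=\gamma(x)$ to
$P':=p(-\theta,\phi-\Phi)$. By the triangle inequality,
\begin{align*}
d(P,P')&\le d\big(P,p(0,0)\big)+d\big(p(0,0),P'\big)\\
&=d\big(P,p(0,0)\big)+d\big(p(0,\Phi),P\big)\le M.
\end{align*}
Since $M<\pi$, taking cosines gives
$$
\cos M\le P\cdot P'=\cos^2\theta\cos\Phi-\sin^2\theta.
$$
We divide by $\cos^2\theta$ and use $\tan\theta=|v(x)|^2$ to find
$$
(1+\cos M)|v(x)|^4\le\cos\Phi-\cos M\le|\Phi-M|=2|B(u)|.
$$
As $1+\cos M=2\cos^2\frac M2$, the proposition follows.
\end{proof}

\section{A comparison between $B(u)$ and $Q(u)$}

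We can now prove \eqref{equiv}.

\begin{prop}\label{compare}
If $u\in H^1(\R)$ and $M(u)\le m$, then $|B(u)|\sim Q(u)$.
\end{prop}

\begin{proof}
Put $a=\|u-v\|_{L^2}$ and $b=\|v\|_{L^\infty}^2$. By \eqref{Q}, \eqref{v} and
\eqref{Young},
\begin{equation}\label{c1}
\big|Q(u)^{\frac12}-a\big|\le\|v-Ru\|_{L^2}=\|R(\bar uv^2)\|_{L^2}
\le m^{\frac12}b.
\end{equation}
Next, multiply \eqref{Ric} by $\bar v$, take the real part and integrate. This
gives the middle equality in
$$
B(u)-a^2=\re\int\bar v(u-v)\,dx=\im\int|v|^2\bar uv\,dx
=\im\int|v|^2\bar u(v-u)\,dx.
$$
Consequently,
\begin{equation}\label{c2}
|B(u)-a^2|\le m^{\frac12}ab\le\tfrac12a^2+\tfrac m2b^2.
\end{equation}
From \eqref{c1} and \eqref{c2} we conclude that
$$
|B(u)|+b^2\sim a^2+b^2\sim Q(u)+b^2.
$$

It remains to remove $b^2$ from the two outer expressions. Proposition
\ref{sphere} gives $b^2\lesssim|B(u)|$. By \eqref{v}, we have the pointwise
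bound $|v|\le(1+\tan\frac m2)R|u|$, so Lemma \ref{Rabs} gives
$b^2\lesssim Q(u)$.
\end{proof}

\section{The Proof of Theorem \ref{main}}

\subsection{Local well-posedness and smooth solutions}
We use the following two classical results.

\begin{prop}\label{local}
Consider \eqref{DNLS} with $\lambda=2$.
\begin{itemize}
\item[{\rm(1)}] {\rm(Takaoka \cite{T99})} For every $r>0$ there is
$\delta=\delta(r)>0$ such that each $u_0$ with $\|u_0\|_{H^{\frac12}}\le r$ gives
rise to a solution $u\in C([-\delta,\delta];H^{\frac12})$. The map
$u_0\mapsto u$ is continuous from this ball to
$C([-\delta,\delta];H^{\frac12})$. The solution is unique among those whose gauge
transform $e^{-2i\int_{-\infty}^x|u|^2dy}u$ lies in the Bourgain space of
\cite{T99}.
\item[{\rm(2)}] {\rm(Hayashi and Ozawa \cite{HO})} If $u_0$ is a Schwartz
function with $M(u_0)<\pi$, then there is a global solution, continuous in time
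with values in the Schwartz class.
\end{itemize}
\end{prop}

The solutions in (2) are smooth in the sense of Section 3. They belong to the
uniqueness class in (1), so the two constructions agree. As usual, global
well-posedness means that the existence, uniqueness and continuous dependence in
(1) hold on every bounded time interval.

\subsection{Rescaling}
Let $u$ be a smooth solution with $M(u_0)\le m$. For every $\mu>0$, the function
$$
u_\mu(x,t):=\mu^{-\frac12}u(x/\mu,t/\mu^2)
$$
is a smooth solution with the same mass. Propositions \ref{conserved} and
\ref{compare} give
$$
Q(u_\mu(\mu^2t))\sim|B(u_\mu(\mu^2t))|=|B(u_\mu(0))|\sim Q(u_\mu(0)).
$$
After a change of variable in $\xi$, this says that
$$
\int\frac{\xi^2}{\mu^2+\xi^2}|\hat u(\xi,t)|^2\,d\xi
\sim\int\frac{\xi^2}{\mu^2+\xi^2}|\hat u_0(\xi)|^2\,d\xi,
$$
uniformly in $\mu>0$ and $t\in\R$. We integrate in $\mu$, using
$\int_0^\infty\frac{\xi^2}{\mu^2+\xi^2}\,d\mu=\frac\pi2|\xi|$, and obtain
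$\|u(t)\|_{\dot H^{\frac12}}\sim\|u_0\|_{\dot H^{\frac12}}$. Since the mass is
conserved, there is a constant $C(m)\ge1$ such that
\begin{equation}\label{apriori}
\sup_{t\in\R}\|u(t)\|_{H^{\frac12}}\le C(m)\|u_0\|_{H^{\frac12}}.
\end{equation}

\subsection{Approximation and iteration}
Let $K>0$, and let $u_0\in H^{\frac12}(\R)$ satisfy
\begin{equation}\label{data}
M(u_0)\le m,\qquad\|u_0\|_{H^{\frac12}}\le K.
\end{equation}
Put $r=C(m)K$ and $\delta=\delta(r)$. Choose Schwartz functions $u_{0,n}$
converging to $u_0$ in $H^{\frac12}$. After multiplying them by constants tending
to $1$, we may assume that they also satisfy \eqref{data}. (If $u_0=0$, take
$u_{0,n}=0$.) The corresponding solutions $u_n$ are global and smooth, and
\eqref{apriori} gives $\|u_n(t)\|_{H^{\frac12}}\le r$ for all $n$ and $t$.

By Proposition \ref{local}\,(1), $u_n$ converges in
$C([-\delta,\delta];H^{\frac12})$ to the solution $u$ with data $u_0$. In
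particular, $\|u(t)\|_{H^{\frac12}}\le r$ for $|t|\le\delta$, and
$u_n(\pm\delta)\to u(\pm\delta)$ in $H^{\frac12}$. We may therefore repeat the
argument from the times $\pm\delta,\pm2\delta,\dots$ with the same $r$ and
$\delta$. Thus $u$ is global, and $\|u(t)\|_{H^{\frac12}}\le C(m)K$ for all $t$.
The choice $m=M(u_0)$, $K=\|u_0\|_{H^{\frac12}}$ gives \eqref{bound}.

A bounded time interval is covered by finitely many of these steps, and their
number is the same for all data satisfying \eqref{data}. Uniqueness and
continuous dependence for such data therefore follow from the local statement.
Every $u_0\in H^{\frac12}(\R)$ with $M(u_0)<\pi$ has a neighborhood on which
\eqref{data} holds for some $m<\pi$ and $K>0$. This proves Theorem \ref{main}.
\qed

\end{document}
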